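\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\pd}{\partial}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\hj}{\hat\jmath}
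\newcommand{\hL}{\widehat{\mathrm{L}}}
\newcommand{\tL}{\widetilde{\mathrm{L}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{The universal property\\ of Colombeau algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Colombeau algebras are defined by asymptotic tests, and many different tests are in use. We show that the functional analytic tests are canonical. A tempered representative is negligible if and only if it is a convergent series of multiples of the relations which identify smooth functions with distributions. Consequently, the distributions generate the initial object among all bounded multiplications of distributions, a class defined without regularization or asymptotics. We also prove that the distributions generate the same algebra inside the elementary and the diffeomorphism invariant algebra, and we obtain a uniqueness theorem for products of delta and Heaviside functions.
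\end{abstract}

\section{Introduction}

This article characterizes Colombeau's multiplication of distributions by a universal property (Theorem \ref{universal}). The characterization rests on a Nullstellensatz for the ideal of negligible functions (Theorem \ref{nullstellensatz}).

Schwartz \cite{Schwartz} proved that no differential algebra containing the distributions can preserve the product of continuous functions. Colombeau \cite{ColNew,ColElem} constructed algebras which preserve the product of smooth functions. One starts with an algebra that contains a smooth function $f$ twice, as a distribution $\iota f$ and as a coefficient $\sigma f$. One then divides by an ideal which contains all differences $\iota f-\sigma f$ and is described by asymptotic estimates. Different estimates lead to the simplified algebra $\cG^s$, the elementary algebra $\cG^e$ and the diffeomorphism invariant algebras $\cG^d$ and $\hat\cG$ \cite{Jelinek,found,global}; see \cite{GKOS} for an account of all of them.

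Nigsch \cite{Nigsch} arranged these constructions in a hierarchy by making the smoothing operator a variable, and he proposed a further study of the quotient construction. That study has to decide whether the asymptotic estimates impose any relations besides $\iota f=\sigma f$, and whether a method other than regularization could impose fewer. As Grosser and Nigsch point out \cite[Section 1]{GN}, the theory has had no canonical algebra, and results often cannot be transferred from one algebra to another. We prove the following.
\begin{enumerate}
\item[($i$)] For tempered representatives, the tests of \cite{Nigsch} impose no other relations. Every negligible function is a convergent series of multiples of the functions $\iota f-\sigma f$ and their derivatives (Section \ref{sec_ideal}).
\item[($ii$)] An identity between nonlinear expressions in distributions holds in the resulting sheaf $\cG$ if and only if it holds in every bounded multiplication of distributions. This is true both for polynomials and for smooth nonlinearities of polynomial growth. Boundedness cannot be omitted (Section \ref{sec_universal}).
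\item[($iii$)] The algebras $\cG^e$ and $\cG^d$ satisfy the same polynomial identities between distributions, and strictly more of them than $\cG$. In particular, the subalgebra of $\cG^e$ generated by the distributions is diffeomorphism invariant (Section \ref{sec_classical}).
\item[($iv$)] All multiplications which contain $\delta$, admit Lie derivatives and have no nilpotent elements agree on the distributions supported at a point. On the line they also agree on piecewise analytic functions and their derivatives (Section \ref{sec_unique}).
\end{enumerate}

The closest earlier work is \cite{Nigsch2}. There Nigsch defines an algebra by seminorm estimates instead of asymptotic ones, maps it into the main Colombeau algebras, and takes this as an indication of universality. We show that his algebra is $\cG$, so ($ii$) confirms this for the part generated by the distributions. Kebiche and Giordano \cite{KG} characterize the simplified algebra among quotient algebras in which representatives of zero are infinitesimal. Their competitors are algebras of nets, whereas ours need not consist of functions at all. Concerning ($iii$), Grosser showed that the canonical map $\cG^d\to\cG^e$ is not injective \cite[Section 15]{found}, and Jel\'inek \cite{JelinekProduct} characterized the Colombeau product of two distributions at the level of association.

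Our proof of ($i$) combines two known devices: the telescoping of a nonlinear function along frequency truncations, as in Meyer \cite{Meyer}, and Landau's interpolation argument, as in \cite[Section 13]{found}. The notion of boundedness in ($ii$) follows Waelbroeck's bornological quotients \cite{Waelbroeck}.

We work with scalar functions on open subsets of $\R^n$. Since $\cG$ is a diffeomorphism invariant sheaf, the results also apply on manifolds.

\section{Notation}

All scalars are real. $\Omega$ is an open subset of $\R^n$, and $V\Subset\Omega$ means that $V$ is open and has compact closure in $\Omega$. The spaces $\cD(\Omega)$, $C^\infty(\Omega)$ and their strong duals $\cD'(\Omega)$, $\cE'(\Omega)$ are as usual. $\cL_b$ denotes continuous linear maps with the topology of bounded convergence. Smoothness in infinite dimensions is that of \cite{KM}.

We write $\|f\|_l$ for the largest supremum over $\R^n$ of a derivative of $f$ of order at most $l$ in absolute value, and we set $\Lambda_l(f)=1+\|f\|_l$. For a compactly supported distribution $w$ we set $\|w\|'_r=\sup\{|\langle w,f\rangle| : f\in C^\infty(\R^n),\ \|f\|_r\le1\}$. The norm of a tuple is the largest norm of its entries.

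A sequence indexed by $k$ in a locally convex space is \emph{slowly increasing} if each continuous seminorm of it is $O(k^N)$ for some $N$. It is \emph{rapidly decreasing} if each is $O(k^{-m})$ for all $m$.

We fix an even Schwartz function $\rho$ with integral $1$ whose other moments vanish, and we set $\rho_k=k^n\rho(k\,\cdot)$ for $k\ge0$. Thus $\rho_0=0$. We also fix a test function $\theta$ which is supported in the open unit ball and equals $1$ near $0$.

\section{Tempered functions and test objects}

We recall the setting of \cite{Nigsch}. A \emph{smoothing kernel} is a map $\vec\varphi\in C^\infty(\Omega,\cD(\Omega))$. It corresponds to the operator $\Phi\colon\cD'(\Omega)\to C^\infty(\Omega)$ given by $(\Phi u)(x)=\langle u,\vec\varphi(x)\rangle$. The basic space consists of the smooth maps $R$ from smoothing kernels to $C^\infty(\Omega)$. The two embeddings are $(\iota u)(\vec\varphi)=\Phi u$ and $(\sigma f)(\vec\varphi)=f$. A vector field $X$ acts in two ways, which in terms of operators read
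\[
(\tL_XR)(\Phi)=X(R(\Phi)),\qquad (\hL_XR)(\Phi)=X(R(\Phi))-\ud R(\Phi)(X\Phi-\Phi X).
\]
The second of these commutes with $\iota$. We write $\pd^\alpha$ for iterated partial derivatives of the first kind.

For $s\ge0$ let $J$ be the set of multiindices of length at most $s$. We use the jets $\vec\varphi^{\,J}(x)=(\pd_x^\alpha\vec\varphi(x))_{\alpha\in J}$ and $\delta^J_x=(\pd_x^\alpha\delta_x)_{\alpha\in J}$. For a smooth function $R(x,\varphi)$ on $V\times\cD(V)^J$ we set
\[
|R|_{V,p,l,N}=\sup\ \Lambda_l(\varphi)^{-N}\,\bigl|\pd_x^a\,\ud_\varphi^iR(x,\varphi)(\psi_1,\dots,\psi_i)\bigr| .
\]
The supremum is taken over $|a|+i\le p$, $x\in V$ and $\varphi,\psi_1,\dots,\psi_i\in\cD(V)^J$ with $\|\psi_1\|_l,\dots,\|\psi_i\|_l\le1$.

\begin{definition}
A smooth function $R$ on $\Omega\times\cD(\Omega)^J$ is \emph{tempered} if for all $V\Subset\Omega$ and $p$ there are $l,N$ with $|R|_{V,p,l,N}<\infty$. We identify it with the element $\vec\varphi\mapsto[x\mapsto R(x,\vec\varphi^{\,J}(x))]$ of the basic space. The set of these elements, for all $s$, is denoted by $\cT(\Omega)$.

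A family of smooth functions on $V\times\cD(V)^J$ is \emph{uniformly tempered on $V$} if for every $p$ it is bounded in one of the norms $|\cdot|_{V,p,l,N}$.
\end{definition}

By the chain rule, $\cT(\Omega)$ is an algebra which is stable under both derivatives, diffeomorphisms, restriction, and composition with smooth functions whose derivatives grow polynomially. It contains the images of $\iota$ and $\sigma$. Hence it contains everything obtained from distributions by these operations.

\begin{definition}
A sequence $(\vec\varphi_k)_k$ of smoothing kernels is a \emph{test object} on $\Omega$ if
\begin{enumerate}
\item[(T1)] $\Phi_k-\id$ is rapidly decreasing in $\cL_b(C^\infty(\Omega),C^\infty(\Omega))$,
\item[(T2)] $\Phi_k$ is slowly increasing in $\cL_b(\cD'(\Omega),C^\infty(\Omega))$,
\item[(T3)] $\Phi_k\to\id$ in $\cL_b(\cD'(\Omega),\cD'(\Omega))$.
\end{enumerate}
It is \emph{localizing} if $\sup\{|x-y| : x\in K,\ y\in\supp\vec\varphi_k(x)\}\to0$ for every compact $K\subseteq\Omega$. A function $R\in\cT(\Omega)$ is \emph{negligible} if $R(\vec\varphi_k)$ is rapidly decreasing in $C^\infty(\Omega)$ for every test object. We write $\cN(\Omega)$ for the set of negligible functions.
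\end{definition}

These are the test objects of \cite[Section 6]{Nigsch} which have all orders at once. A localizing example is
\[
\vec\psi_k(x)(y)=\omega_k(x)\,\theta(\sqrt k(x-y))\,\rho_k(x-y),
\]
where the cutoff functions $\omega_k$ vanish within distance $2/\sqrt k$ of $\pd\Omega$ and are eventually $1$ on each compact set.

For any test object and any compact $K\subseteq\Omega$, the tuples $2^{-k}\vec\varphi^{\,J}_k(x)$ with $x\in K$ are weakly bounded by (T2). They are therefore supported in one compact set. Applying (T2) to bounded families of derivatives of point masses, we see that $\sup_{x\in K}\|\vec\varphi_k^{\,J}(x)\|_l$ is slowly increasing for every $l$.

It follows that $R(\vec\varphi_k)$ is slowly increasing for every $R\in\cT(\Omega)$, so $\cN(\Omega)$ is an ideal. Moreover, a slowly increasing sequence in $C^\infty(\Omega)$ is rapidly decreasing as soon as its suprema on compact sets are \cite[Section 13]{found}. Thus negligibility can be checked without derivatives.

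The values of a test object along a sequence of points can be prescribed as follows.

\begin{lemma}\label{extension}
Let $(x_k)_k$ lie in a compact subset of $\Omega$. Let $(w_k)_k$ be slowly increasing in $\cD(\Omega)^J$ and rapidly decreasing in $\cE'(\Omega)^J$. Then there is a test object with
\[
\vec\varphi_k^{\,J}(x_k)=\vec\psi_k^{\,J}(x_k)+w_k .
\]
It is localizing if the supports of the $w_k$ lie in balls around $x_k$ whose radii tend to $0$.
\end{lemma}

\begin{proof}
Let $q_{k,\alpha}$ be the Taylor polynomial of degree $s$ at $0$ of $z^\alpha/(\alpha!\cos kz_1)$. Its coefficients are $O(k^s)$. With $z=x-x_k$, set
\[
a_{k,\alpha}(x)=\theta(\sqrt kz)\cos(kz_1)\,q_{k,\alpha}(z),\qquad
\vec\varphi_k(x)=\vec\psi_k(x)+\sum_{\alpha\in J}a_{k,\alpha}(x)\,w_{k,\alpha}.
\]
The $s$-jet of $a_{k,\alpha}$ at $x_k$ is that of $z^\alpha/\alpha!$, so $\vec\varphi_k$ has the required jet.

The sequence $(a_{k,\alpha})_k$ is slowly increasing in $C^\infty(\Omega)$. It is rapidly decreasing in $\cD'(\Omega)$, because each integration by parts in $z_1$ gains a factor $k^{-1/2}$. The operator we have added is $u\mapsto\sum_\alpha\langle u,w_{k,\alpha}\rangle a_{k,\alpha}$. It is therefore slowly increasing from $\cD'$ to $C^\infty$, and rapidly decreasing both on $C^\infty$ and on $\cD'$. The last assertion follows from the supports of $a_{k,\alpha}$ and $w_k$.
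\end{proof}

\section{The negligible ideal}\label{sec_ideal}

The function $\pd^\alpha(\iota f-\sigma f)$ has the value $\langle\varphi_\alpha-\pd_x^\alpha\delta_x,f\rangle$ at $(x,\varphi)$. These functions are thus the equations of the set $\{\varphi=\delta_x^J\}$. This set is empty, but test objects solve its equations asymptotically. The next theorem says that there are enough asymptotic solutions for a Nullstellensatz to hold.

\begin{theorem}\label{nullstellensatz}
For $R\in\cT(\Omega)$ the following are equivalent.
\begin{enumerate}
\item[($a$)] $R$ is negligible.
\item[($b$)] For every $V\Subset\Omega$ there is a representation
\[
R=\sum_\nu\lambda_\nu\,S_\nu\cdot\pd^{\alpha_\nu}(\iota f_\nu-\sigma f_\nu)\qquad\text{on }V\times\cD(V)^J,
\]
where $\sum_\nu|\lambda_\nu|<\infty$, $\alpha_\nu\in J$, the $S_\nu$ are uniformly tempered on $V$, and the $f_\nu$ are bounded in $C^\infty(\Omega)$.
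\item[($c$)] For every $V\Subset\Omega$ there are $l,N$ and a bounded set $\cB\subseteq C^\infty(\Omega)$ such that
\[
|R(x,\varphi)|\le\Lambda_l(\varphi)^N\sup_{f\in\cB}|\langle\varphi-\delta_x^J,f\rangle|\qquad(x\in V,\ \varphi\in\cD(V)^J).
\]
\end{enumerate}
\end{theorem}

We prepare the proof by fixing $V\Subset W\Subset W'\Subset\Omega$ and $\chi\in\cD(W')$ with $\chi=1$ near $\overline W$. For a distribution $w$ supported in $W$ let $M_kw=\chi\cdot(\rho_k*w)$. For $f\in C^\infty(\Omega)$ and $\varphi\in\cD(W)$ we have
\begin{align}
\|M_kw\|_l&\le C\|\chi\|_l\,(1+k)^{n+l+r}\,\|w\|'_r,\label{e1}\\
|\langle w-M_kw,f\rangle|&\le C(1+k)^{-m}\,\|\chi f\|_{r+m}\,\|w\|'_r,\label{e2}\\
\|\varphi-M_k\varphi\|_l&\le C\|\chi\|_l\,(1+k)^{-1}\,\|\varphi\|_{l+1}.\label{e3}
\end{align}
The first estimate is immediate. The others follow from Taylor's formula and the moment conditions, since $\langle w-M_kw,f\rangle=\langle w,\chi f-\rho_k*(\chi f)\rangle$ and $\varphi-M_k\varphi=\chi\cdot(\varphi-\rho_k*\varphi)$.

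We move $\varphi$ towards $\delta_x^J$ by exchanging its low frequencies. Set
\[
\gamma_k=\varphi+M_k(\delta^J_x-\varphi),\qquad \gamma_{k,\tau}=(1-\tau)\gamma_k+\tau\gamma_{k+1}\quad(0\le\tau\le1),
\]
and $\kappa_k(y)=(M_{k+1}-M_k)\delta_y$ for $y\in W$. Let $\kappa_{k,\alpha}(y)\in\cD(W')^J$ have the entry $\kappa_k(y)$ at the place $\alpha$ and zeros elsewhere. Define
\[
R_k(x,\varphi)=R(x,\gamma_k),\qquad G_{k,\alpha}(x,\varphi;y)=\int_0^1\ud_\varphi R(x,\gamma_{k,\tau})(\kappa_{k,\alpha}(y))\,\ud\tau .
\]
Then $R_0=R$. Since $\gamma_k-\gamma_{k+1}=(M_{k+1}-M_k)(\varphi-\delta^J_x)$, we have
\begin{equation}\label{telescope}
R_k(x,\varphi)-R_{k+1}(x,\varphi)=\sum_{\alpha\in J}\bigl\langle\varphi_\alpha-\pd_x^\alpha\delta_x,\ G_{k,\alpha}(x,\varphi;\cdot)\bigr\rangle .
\end{equation}
In the following lemma it is essential that $l'$ and $N'$ depend neither on $\beta$ nor on the rate of decay.

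\begin{lemma}\label{key}
Let $R$ be negligible and $|R|_{W',p+2,l,N}<\infty$. Set $l'=l+1$ and $N'=N+1$. Then, for all $\alpha\in J$ and all multiindices $\beta$, the sequences
\[
|R_k|_{V,p,l',N'}\qquad\text{and}\qquad\sup_{y\in W}|\pd_y^\beta G_{k,\alpha}(\cdot,\cdot\,;y)|_{V,p,l',N'}
\]
are rapidly decreasing.
\end{lemma}

\begin{proof}
Fix $\alpha,\beta$ and consider
\[
H_k(x,\varphi,t)=R\bigl(x,\ \gamma_{k,\tau}+t\,\pd_y^\beta\kappa_{k,\alpha}(y)\bigr).
\]
All estimates below are uniform in the parameters $\tau\in[0,1]$ and $y\in W$. It suffices to estimate the derivatives of order at most $p$ in $(x,\varphi)$ of $H_k$ and of $\pd_tH_k$ at $t=0$. Increments of $\varphi$ are measured in $\|\cdot\|_{l'}$. For $A>0$ let
\[
Z_k=\{(x,\varphi,t) : x\in W,\ \varphi\in\cD(W)^J,\ \|\varphi\|_{l'}\le2(1+k)^A,\ |t|\le1\}.
\]

\emph{Step 1: for every $A$, $\sup_{Z_k}|H_k|$ is rapidly decreasing.} Suppose not. Then there is an $m$ such that, for infinitely many $k$, we have $|H_k|\ge k^{-m}$ at some point $(x_k,\varphi_k,t_k)\in Z_k$ and for some parameters $\tau_k,y_k$. Let $g_k$ be the corresponding second argument of $R$.

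The derivatives of $\varphi_k$ of order above $l'$ are not controlled. We therefore replace $g_k$ by
\[
g_k'=g_k-\varphi_k+M_{k^b}\varphi_k ,
\]
where $b>A$ is an integer. By \eqref{e1}, $\|g_k\|_l$ is slowly increasing, and by \eqref{e3}, $\|g_k-g'_k\|_l=O(k^{A-b})$. If $b$ is large enough, the bound on $\ud_\varphi R$ gives $|R(x_k,g_k')|\ge k^{-m}/2$ for infinitely many $k$.

The tuples $g'_k$ are supported in $\supp\chi$, and by \eqref{e1} all their norms are slowly increasing. Furthermore,
\begin{align*}
g_k'-\delta^J_{x_k}={}&\bigl(\id-(1-\tau_k)M_k-\tau_kM_{k+1}\bigr)(\varphi_k-\delta^J_{x_k})\\
&+t_k\,\pd_y^\beta\kappa_{k,\alpha}(y_k)-(\id-M_{k^b})\varphi_k
\end{align*}
is rapidly decreasing in $\cE'(\Omega)^J$ by \eqref{e2}. Apply Lemma \ref{extension} to $w_k=g_k'-\vec\psi^{\,J}_k(x_k)$, with $w_k=0$ for the remaining $k$. It gives a test object such that $|R(\vec\varphi_k)(x_k)|\ge k^{-m}/2$ infinitely often. This contradicts negligibility.

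\emph{Step 2: derivatives at small $\varphi$.} By the chain rule and \eqref{e1}, the derivatives of $H_k$ of order $p+2$ are $O(k^c)$ on $Z_k$ for some $c$. Let $x\in V$, $\varphi\in\cD(V)^J$ and $\|\varphi\|_{l'}\le(1+k)^A$. For small $h$, every segment of radius $h$ centred at $(x,\varphi,0)$ lies in $Z_k$. On such a segment the Taylor polynomial of $H_k$ of degree $p+1$ is bounded by $\sup_{Z_k}|H_k|+Ch^{p+2}k^c$.

We now use the equivalence of norms on polynomials of degree $p+1$, and polarization. They show that all derivatives of $H_k$ of order at most $p+1$ at $(x,\varphi,0)$ are bounded by
\[
C\Bigl(h^{-p-1}\sup_{Z_k}|H_k|+hk^c\Bigr).
\]
With $h=k^{-c-m}$ this is $O(k^{-m})$ by Step 1.

\emph{Step 3: arbitrary $\varphi$.} Write $\Lambda=\Lambda_{l'}(\varphi)$. By \eqref{e1} we have $\|\gamma_{k,\tau}\|_l\le C\Lambda(1+k)^{n+l+s}$. So the chain rule bounds the required derivatives at $t=0$ by $C\Lambda^N(1+k)^{c'}$, where $c'$ does not depend on $A$. Given $m$, choose $A=c'+m$. If $\Lambda>(1+k)^A$, this bound is at most $C\Lambda^{N+1}(1+k)^{-m}$. Otherwise Step 2 applies.
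\end{proof}

\begin{proof}[Proof of Theorem \ref{nullstellensatz}]
Clearly ($b$) implies ($c$). To derive ($a$) from ($c$), take a test object and a compact set $K$. Choose $V$ containing $K$ and the supports of all $\vec\varphi^{\,J}_k(x)$ with $x\in K$. Uniformly on $K$, the first factor in ($c$) is then slowly increasing, and the second is rapidly decreasing by (T1).

Assume ($a$). Choose $\chi_0\in\cD(W)$ with $\chi_0=1$ on $V$. Let $(e_\eta)_{\eta\in\mathbb Z^n}$ be the real orthonormal trigonometric basis of a cube containing $\overline W$, and set
\[
G_{k,\alpha,\eta}(x,\varphi)=\int\chi_0(y)\,G_{k,\alpha}(x,\varphi;y)\,e_\eta(y)\,\ud y .
\]
By Lemma \ref{key} and integration by parts, for each $p$ there are $l_p,N_p$ such that $b_p(k,\eta)=\max_\alpha|G_{k,\alpha,\eta}|_{V,p,l_p,N_p}$ decreases faster than every power of $1+k+|\eta|$. Choose $c_p>0$ with $c_pb_p\le2^{-p}(1+k+|\eta|)^{-p}$, and put
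\[
b(k,\eta)=e^{-k-|\eta|}+\sum_pc_p\,b_p(k,\eta).
\]
Then $b$ also decreases faster than every power, and the functions $G_{k,\alpha,\eta}/b(k,\eta)$ are uniformly tempered on $V$. Since $R_k\to0$, summing \eqref{telescope} gives
\begin{equation}\label{series}
R=\sum_{k,\alpha,\eta}b^{1/2}\cdot\frac{G_{k,\alpha,\eta}}{b}\cdot\pd^\alpha(\iota-\sigma)\bigl(b^{1/2}e_\eta\bigr),\qquad b=b(k,\eta).
\end{equation}
The numbers $b^{1/2}$ are summable and the functions $b^{1/2}e_\eta$ are bounded in $C^\infty(\Omega)$. This is ($b$).
\end{proof}

\section{Sheaf properties}

By condition ($c$), negligibility is preserved by restriction. It is preserved by diffeomorphisms and by $\tL_X$ by definition. It is also preserved by $\hL_X$: differentiating ($b$) term by term and using
\[
\hL_X(\iota f-\sigma f)=\iota(Xf)-\sigma(Xf),\qquad[\hL_X,\tL_Y]=\tL_{[X,Y]},
\]
we obtain ($c$) for $\hL_XR$.

\begin{definition}
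$\cG$ is the sheaf associated with the presheaf $U\mapsto\cT(U)/\cN(U)$.
\end{definition}

Thus $R$ vanishes in $\cG$ if and only if every point has a neighbourhood on which $R$ is negligible. The sheaf $\cG$ is diffeomorphism invariant, carries both derivatives and has no nonzero nilpotent germs. The sheaf morphism $\iota\colon\cD'\to\cG$ agrees with $\sigma$ on $C^\infty$ by (T1) and is injective by (T3).

We compare $\cG$ with two other constructions. In \cite{Nigsch2}, a local element $R$ of the basic space is called moderate if the following holds near every point. For compact sets $K,L$ and kernels whose values are supported in $L$, each $C^m(K)$-norm of each differential $\ud^iR(\vec\varphi_0)(\vec\varphi_1,\dots,\vec\varphi_i)$ is bounded by a polynomial in the norms $\sup_{x\in K}\|\vec\varphi^{\,J}_a(x)\|_l$, $0\le a\le i$, for some $J$ and $l$. It is called negligible if it has such bounds by polynomials which depend in addition on
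\[
\sup_{x\in K,\,f\in\cB}|\langle\vec\varphi_0^{\,J}(x)-\delta^J_x,f\rangle|\quad\text{and}\quad\sup_{x\in K,\,f\in\cB}|\langle\vec\varphi^{\,J}_a(x),f\rangle|\quad(1\le a\le i)
\]
and vanish when these quantities do. Here $\cB$ is some bounded set of smooth functions. The quotient is shown there to be a sheaf.

\begin{corollary}
The Colombeau algebra without asymptotics of \cite{Nigsch2}, taken with real scalars, is $\cG$.
\end{corollary}

\begin{proof}
Tempered functions are moderate in this sense. Conversely, let $R$ be moderate, and take $J,l$ from the bound on the $C^0(K)$-norm of $\ud R$. Suppose that $\vec\varphi^{\,J}(x)=\vec\psi^{\,J}(x)$ at a point $x\in K$. The kernels $\vec\varphi+\theta((\cdot-x)/\e)(\vec\psi-\vec\varphi)$ agree with $\vec\psi$ near $x$, and they tend to $\vec\varphi$ in the norm of that bound as $\e\to0$. Hence $R(\vec\varphi)(x)=R(\vec\psi)(x)$. Evaluating $R$ on Taylor polynomials now shows that it is locally tempered.

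The estimates defining negligibility in \cite{Nigsch2} give rapid decay along test objects, exactly as ($c$) does. Conversely, they follow by differentiating ($b$) term by term. So the two sheaves have the same stalks.
\end{proof}

In \cite{Nigsch} a sheaf is obtained instead by admitting only localizing test objects. The effect is that the neighbourhood in ($c$) may depend on the number of derivatives used.

\begin{proposition}
A function $R\in\cT(\Omega)$ is rapidly decreasing along all localizing test objects if and only if for every compact $K\subseteq\Omega$ there are $l,N$ with the following property. For every $r\ge s$, each point of $K$ has a neighbourhood $V$ such that, for some $C$,
\[
|R(x,\varphi)|\le C\Lambda_l(\varphi)^N\,\|\varphi-\delta^J_x\|'_r\qquad(x\in V,\ \varphi\in\cD(V)^J).
\]
\end{proposition}

\begin{proof}
Assume the estimates, and take a localizing test object and a number $m$. By (T1) and the Banach--Steinhaus theorem there is an $r$ with $\sup_{x\in K}\|\vec\varphi_k^{\,J}(x)-\delta^J_x\|'_r=O(k^{-m})$. Cover $K$ by finitely many of the corresponding sets $V$. For large $k$, each $x\in K$ lies in one of them together with the support of $\vec\varphi^{\,J}_k(x)$. Since $l$ and $N$ do not depend on $m$, rapid decay follows.

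For the converse choose $W'\Subset\Omega$ containing $K$, and $l,N$ with $|R|_{W',2,l,N}<\infty$. Fix $r$ and $x_0\in K$. For large $i$ let $V$ and $W$ be the balls of radii $1/i$ and $2/i$ around $x_0$, and let $\chi=\chi_i$ be supported in the ball of radius $3/i$. We follow the proof of Lemma \ref{key} with $p=0$, $|\beta|\le r$ and the decay rate $k^{-2}$. Its exponents do not depend on $i$. Steps 2 and 3 therefore only require $\sup_{Z_k}|H_k|=O(k^{-m})$ for one pair $A,m$ which is independent of $i$.

Suppose that this fails for all $i$. Choose an increasing sequence $k_i\ge\|\chi_i\|_i$ with $\sup|H_{k_i}|>k_i^{-m}$. For large $i$ the norms of $\chi_i$ in \eqref{e1}--\eqref{e3} cost at most a factor $k_i$. So Step 1 again produces a test object along which $R$ is not rapidly decreasing. It is localizing because the supports shrink to $x_0$, a contradiction.

Hence the required bound holds for some $i$. Summing \eqref{telescope} then gives the estimate, with $l+1$ and $N+1$ in place of $l$ and $N$.
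\end{proof}

\section{The universal property}\label{sec_universal}

We treat two classes of nonlinear operations together. Let $\cO_d(U)$ consist of the smooth functions $F(x,z)$ on $U\times\R^d$ such that each derivative satisfies a bound $C(1+|z|)^N$ for $x$ in each compact subset of $U$. A subset of $\cO_d(U)$ is bounded if these bounds hold uniformly on it. Let $\cP_d(U)=C^\infty(U)[z_1,\dots,z_d]$. A subset of $\cP_d(U)$ is bounded if it is bounded in $\cO_d(U)$ and has bounded degree. The letter $\cC$ stands for either $\cO$ or $\cP$.

A \emph{$\cC(U)$-algebra} is a set $B$ on which every $F\in\cC_d(U)$, $d\ge0$, acts as a map $B^d\to B$. The functions $z_i$ must act as the projections, and substitution of functions for the variables $z_i$ must correspond to composition. Then $B$ is a commutative algebra, and the case $d=0$ gives a unital homomorphism $\sigma\colon C^\infty(U)\to B$. For $\cC=\cP$ there is no further structure. The operations pass to the quotient by any ideal because of Hadamard's formula
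\begin{equation}\label{hadamard}
\begin{split}
F(x,z)-F(x,z')&=\sum_iF_i(x,z,z')\,(z_i-z_i'),\\
F_i(x,z,z')&=\int_0^1\pd_{z_i}F\bigl(x,(1-\tau)z+\tau z'\bigr)\,\ud\tau .
\end{split}
\end{equation}

A convex bornology is \emph{complete} if every bounded set lies in a bounded absolutely convex set whose span is a Banach space under its gauge. A series $\sum\lambda_\nu b_\nu$ with summable $\lambda_\nu$ and bounded $b_\nu$ then converges, and bounded linear maps preserve its sum.

\begin{definition}\label{def_mult}
A \emph{multiplication of distributions} on $\Omega$ is a sheaf $\cA$ together with a linear sheaf morphism $j\colon\cD'\to\cA$ such that each $\cA(U)$ is a $\cC(U)$-algebra, restrictions respect the operations, and $j=\sigma$ on $C^\infty$.

It is \emph{bounded} if for every open $U\subseteq\Omega$ there are a $\cC(U)$-algebra $B$, an ideal $I\subseteq B$, complete convex bornologies on $B$ and on $I$, and a linear map $\hj\colon\cD'(U)\to B$ such that:
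\begin{enumerate}
\item[(B1)] the operations $\cC_d(U)\times B^d\to B$, the product $B\times I\to I$ and the inclusion $I\to B$ are bounded;
\item[(B2)] $\hj$ is bounded, and $\hj-\sigma$ is a bounded map from $C^\infty(U)$ into $I$;
\item[(B3)] if $F\in\cC_d(U)$, $u\in\cD'(U)^d$ and $F(\hj u)\in I$, then $F(ju)=0$.
\end{enumerate}
\end{definition}

Condition (B3) holds in particular when $\cA(U)=B/I$ and $j$ is induced by $\hj$. The definition involves no smoothing operators, no asymptotic scale and no derivatives.

Let $\cG_\cC$ be the subsheaf of $\cG$ generated by the distributions. Its sections are those which locally have the form $F(\iota u)$ with $F\in\cC_d$ and $u\in(\cD')^d$.

\begin{theorem}\label{universal}
$(\cG_\cC,\iota)$ is a bounded multiplication of distributions. For every bounded multiplication $(\cA,j)$ there is a unique sheaf morphism $h\colon\cG_\cC\to\cA$ which respects the operations and satisfies $h\circ\iota=j$.
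\end{theorem}

\begin{proof}
For the first claim let $B$ be the product, over all test objects on $U$, of copies of the algebra of slowly increasing sequences in $C^\infty(U)$. Let $I$ be the product of the ideals of rapidly decreasing sequences. Call a subset of $B$ or $I$ bounded if in each factor the defining estimates hold uniformly on it. These bornologies are complete, and (B1) follows from the chain rule. Let $\hj u$ have the components $(\Phi_ku)_k$. Then (B2) is the content of (T1) and (T2), and (B3) is the definition of negligibility.

For the second claim we are forced to set $h(F(\iota u))=F(ju)$ locally. If this is well defined, it is a morphism. So let $R=F(\iota u)$ be negligible on $U$, where $u=(u^1,\dots,u^d)$, and let $V\Subset U$. Take $B,I,\hj$ for $\cA$ and the open set $V$. By (B3) it suffices to show that $F(\hj u)\in I$. Here and below we suppress restrictions to $V$.

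We use the notation of Section \ref{sec_ideal} with $s=0$ and omit the index $\alpha$. The tuples $u_k=\rho_k*(\chi u)$ are smooth and satisfy $\langle u,M_kw\rangle=\langle w,u_k\rangle$. Put $Y_k=\iota(u-u_k)+\sigma u_k$. Then
\[
R_k=F(Y_k),\qquad G_{k,\eta}=\sum_ic^i_{k,\eta}\,F_i(Y_k,Y_{k+1}),
\]
where the $c^i_{k,\eta}$ are the Fourier coefficients of $\chi_0\cdot(u^i_{k+1}-u^i_k)$. Define $\hat Y_k\in B^d$ and $\hat R_k,\hat G_{k,\eta}\in B$ by the same formulas with $\hj$ in place of $\iota$. Then $\hat R_0=F(\hj u)$ and $\hat Y_k-\hat Y_{k+1}=(\hj-\sigma)(u_{k+1}-u_k)$. By \eqref{hadamard}, (B1) and (B2),
\begin{equation}\label{abstract}
\hat R_k-\hat R_{k+1}=\sum_\eta\hat G_{k,\eta}\cdot(\hj-\sigma)e_\eta ,
\end{equation}
with convergence in $I$ for each fixed $k$.

In order to sum over $k$ we must carry the estimates of Lemma \ref{key} over to $B$. We claim that the families $k\hat R_k$ and $\hat G_{k,\eta}/b(k,\eta)$ are bounded in $B$.

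The distributions $u^i$ have finite order on $W'$. Therefore one index $l'$ serves for all $p$ in Lemma \ref{key}, and we use it in the construction of $b$. For fixed $k$, the $2d$ components of $u-u_k$ and $u-u_{k+1}$ are continuous functionals on the normed space $(\cD(V),\|\cdot\|_{l'})$. The quotient by their common kernel has dimension at most $2d$. By Auerbach's lemma it has a basis of unit vectors whose dual basis also consists of unit vectors. Lifting this basis and adding zeros if necessary, we obtain $\varphi_k^1,\dots,\varphi_k^{2d}\in\cD(V)$ and $v_k^1,\dots,v_k^{2d}\in\cD'(V)$ with
\[
\|\varphi_k^a\|_{l'}\le2,\qquad|\langle v_k^a,\varphi\rangle|\le\|\varphi\|_{l'},\qquad w=\sum_a\langle w,\varphi_k^a\rangle\,v_k^a .
\]
The last identity holds for each of the $2d$ components $w$.

For $S=R_k$ or $S=G_{k,\eta}$ define $S^\flat\in\cC_{2d}(V)$ by
\[
S^\flat(x,\zeta)=S\Bigl(x,\sum_a\zeta_a\varphi_k^a\Bigr).
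\]
This function arises from the formula for $S$ by substituting $\sum_a\zeta_a\langle u-u_k,\varphi_k^a\rangle+u_k(x)$ for $Y_k$, and likewise for $Y_{k+1}$. Since $\hj$ is linear and substitution corresponds to composition in $B$, we get
\[
\hat S=S^\flat(\hj v_k^1,\dots,\hj v_k^{2d}).
\]
The families $kR_k$ and $G_{k,\eta}/b(k,\eta)$ are uniformly tempered on $V$ with the single index $l'$. Because $\|\varphi_k^a\|_{l'}\le2$, the families $kR_k^\flat$ and $G_{k,\eta}^\flat/b(k,\eta)$ are bounded in $\cC_{2d}(V)$. In the polynomial case their degrees do not exceed that of $F$. The $v_k^a$ are bounded in $\cD'(V)$. So (B1) and (B2) prove the claim.

It follows that the counterpart of \eqref{series},
\[
\sum_{k,\eta}b^{1/2}\cdot\frac{\hat G_{k,\eta}}{b}\cdot(\hj-\sigma)\bigl(b^{1/2}e_\eta\bigr),
\]
converges absolutely in $I$. By \eqref{abstract} its sum in $B$ is $\hat R_0-\lim_k\hat R_k=F(\hj u)$. Hence $F(\hj u)\in I$.
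\end{proof}

The theorem determines $\cG_\cC$ up to a unique isomorphism. If $\cA$ carries Lie derivatives obeying the chain rule, or an action of diffeomorphisms, compatible with $j$, then $h$ intertwines them with those of $\cG_\cC$, as one checks on generators. The theorem also shows that convolution alone decides which identities are universally valid.

\begin{corollary}
For $F\in\cC_d(\Omega)$, $u\in\cD'(\Omega)^d$ and $x_0\in\Omega$ the following are equivalent.
\begin{enumerate}
\item[($i$)] $F(ju)=0$ near $x_0$ in every bounded multiplication of distributions.
\item[($ii$)] There is an $r>0$ such that $\sup_{|x-x_0|<r}|F(x,(u*\varrho_k)(x))|$ is rapidly decreasing for all mollifiers of the following kind: $\varrho_k$ is supported in $\{|z|<r\}$ and slowly increasing in $\cD(\R^n)$, and $\varrho_k-\delta$ is rapidly decreasing in $\cE'(\R^n)$.
\end{enumerate}
\end{corollary}

\begin{proof}
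By Theorem \ref{universal}, ($i$) says that $F(\iota u)$ is negligible near $x_0$. In that case ($ii$) follows from Theorem \ref{nullstellensatz} ($c$) with $\varphi=\varrho_k(x-\cdot)$. Conversely, take a test object on the ball of radius $r/2$ around $x_0$ and points $x_k$ in a compact subset of that ball. The mollifiers $\varrho_k(z)=\vec\varphi_k(x_k)(x_k-z)$ are admitted in ($ii$), and $(u*\varrho_k)(x_k)=(\Phi_ku)(x_k)$. So $F(\iota u)$ is negligible on this ball.
\end{proof}

\begin{example}
Theorem \ref{universal} is false without boundedness. On $\R$ let $\lambda_1=2$, $\lambda_{a+1}=2^{\lambda_a}$ and $w_a(y)=\cos\lambda_ay$. Set
\[
u=\sum_{a\text{ odd}}2^{-a}w_a,\qquad v=\sum_{a\text{ even}}2^{-a}w_a,\qquad D(w)=\iota(xw)-x\,\iota w .
\]
On a bounded set $V$ we have $|D(w_a)|\le C\lambda_a^{-1}\|\varphi\|_1$ and $D(w_a)=\langle\varphi-\delta_x,(y-x)w_a\rangle$. The functions $\lambda_{a'}^{-1}(y-x)w_a(y)$ with $a<a'$ and $x\in V$ are bounded in $C^\infty(\R)$. Hence $D(u)D(v)$ satisfies ($c$) and vanishes in every bounded multiplication.

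On the other hand, $u,xu,v,xv$ are linearly independent modulo smooth germs at every point. Indeed, suppose that $pu+qv$ is smooth on an interval, with $p,q$ affine. Pairing it with $\psi w_a$ for a test function $\psi$ and odd $a$ gives $2^{-a-1}\int p\psi=O(\lambda_a^{-1})$. So $p=0$, and similarly $q=0$.

Now consider the purely algebraic multiplication $\operatorname{Sym}(\cD')\otimes_{\operatorname{Sym}(C^\infty)}C^\infty$. Its stalk is the polynomial ring over the smooth germs on any basis of a complement of them. There $D(u)D(v)$ is not zero.
\end{example}

\section{The classical full algebras}\label{sec_classical}

Let $\cA_q$ be the set of test functions on $\R^n$ with integral $1$ whose moments of orders $1$ to $q$ vanish, and write $\varphi_{\e,x}(y)=\e^{-n}\varphi((y-x)/\e)$. We use \cite[Theorem 13.1]{found} and the remarks following it. According to these, $R=F(\iota u)$ vanishes in $\cG^d(\Omega)$ if and only if for every compact $K\subseteq\Omega$ and every $m$ there is a $q$ such that
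\begin{equation}\label{classical}
\sup_{x\in K}|R(x,\varphi_{\e,x})|=O(\e^m)\qquad(\e\to0)
\end{equation}
uniformly for $\varphi$ in bounded subsets of $\cA_q$. It vanishes in $\cG^e(\Omega)$ if and only if the same holds without uniformity in $\varphi$.

Condition ($c$) implies \eqref{classical} uniformly: its first factor is $O(\e^{-(n+l)N})$ and its second is $O(\e^{q+1})$. So both algebras receive a morphism from $\cG_\cC$, and in particular they are bounded multiplications. For polynomials they have the same kernel.

\begin{theorem}\label{same}
A polynomial in distributions with smooth coefficients vanishes in $\cG^e(\Omega)$ if and only if it vanishes in $\cG^d(\Omega)$. Hence diffeomorphisms and Lie derivatives act on the subalgebra of $\cG^e$ generated by the distributions, extending their action on $\cD'$.
\end{theorem}

\begin{proof}
Let \eqref{classical} hold for each $\varphi\in\cA_q$. Take a bounded subset of $\cA_q$, an element $\varphi_0$ of it, and a closed ball $L$ containing all its supports. Let $E$ be the Fr\'echet space of test functions supported in $L$ whose moments of order at most $q$ vanish. For small $\e_0$, the functions
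\[
\psi\mapsto\e^{-m}R\bigl(x,(\varphi_0+\psi)_{\e,x}\bigr)\qquad(x\in K,\ 0<\e\le\e_0)
\]
are continuous polynomials of bounded degree on $E$, and they are pointwise bounded.

We argue as in the uniform boundedness principle for polynomials. By Baire's theorem the family is uniformly bounded on a set $\psi_0+E_0$, where $E_0$ is an absolutely convex neighbourhood of $0$. By Lagrange interpolation on lines through $\psi_0$, it is uniformly bounded on $\psi_0+cE_0$ for each $c>0$. It is therefore uniformly bounded on bounded sets, which is the test of $\cG^d$.

The converse is obvious. The last assertion follows because $\cG^d$ has these operations \cite{found,global}.
\end{proof}

\begin{remark}
($i$) The classical algebras are not universal. On $\R$ the function $R=e^{-1/x^2}\iota\delta$ satisfies \eqref{classical}, because $\iota\delta$ vanishes unless $x=O(\e)$. But Lemma \ref{extension} with $x_k=(\log k)^{-1/2}$ and $w_k(y)=\theta(\sqrt ky)\cos ky$ gives, on any neighbourhood of $0$, a localizing test object with $R(\vec\varphi_k)(x_k)=1/k$ for large $k$.

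($ii$) They impose no extra relations on homogeneous singularities. Let $u^i\in\cD'(\R^n)$ be homogeneous of degree $a_i$ and linearly independent modulo polynomials, and let the polynomial $F$ have coefficients analytic at $0$. Suppose that $F(\iota u)$ vanishes near $0$ in $\cG^e$. For every $z$, the vector $\langle u,\varphi(\cdot-z)\rangle$ takes all values $\zeta\in\R^d$ as $\varphi$ runs through $\cA_q$. Hence $F(\e z,\e^{a_1}\zeta_1,\dots,\e^{a_d}\zeta_d)=O(\e^m)$ for all $z,\zeta,m$. The coefficients of $F$ are then flat at $0$, so they vanish near $0$.

($iii$) Theorem \ref{same} fails for the class $\cO$. On $\R$ put $a=\iota\delta$, $b=\iota\delta'$, $c=\iota|x|$ and
\[
R=(1-\theta(a))\,\theta(xa^3)\,\theta(ac-2)\,\theta(b/a-2).
\]
Fix $\varphi$ and suppose that $R(x,\varphi_{\e,x})\ne0$. Then $x$ and $c$ are $O(\e)$, so $|a|\ge1/(C\e)$ and $z=-x/\e=O(\e^2)$. Consequently $|b/a|=|\varphi'(z)|/(\e|\varphi(z)|)$ tends to $\infty$ if $\varphi'(0)\neq0$ and to $0$ otherwise. Thus $R(x,\varphi_{\e,x})=0$ for small $\e$, and $R$ vanishes in $\cG^e$. However, each $\cA_q$ contains a bounded family with $\varphi(0)=1$, $\varphi'(0)=-2\e$ and $\int|y|\varphi=2$. Along this family $R=1$ at $x=0$, so $R$ does not vanish in $\cG^d$.
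\end{remark}

\section{Derivatives and uniqueness}\label{sec_unique}

By Theorem \ref{universal}, no bounded multiplication has fewer identities than $\cG$. We now show that for the singularities occurring in Schwartz's impossibility theorem, Lie derivatives also prevent a multiplication without nilpotents from having more. The method of minimal primes and minimal relations is standard in differential algebra \cite{Kaplansky}.

Let $C^\omega$ be the ring of analytic germs at $0\in\R^n$, and let $\Delta$ be the space of distributions supported at $0$. Set $E=C^\omega\oplus\Delta$ if $n\ge2$. If $n=1$, set $E=C^\omega\oplus C^\omega H\oplus\Delta$, where $H$ is the Heaviside function.

\begin{theorem}
Let $(\cA,j)$ be a multiplication of distributions, not necessarily bounded. Suppose that its stalk $\cA_0$ at the origin has no nonzero nilpotents, that $j\delta\ne0$, and that for every vector field $X$ there is a derivation $L_X$ of this stalk with $L_X(ju)=j(Xu)$ for all distributions $u$. Let $(v_i)_i$ be a basis of a complement of $C^\omega$ in $E$. Then the subalgebra generated by $j(E)$ is the polynomial ring over $C^\omega$ in the elements $jv_i$.

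In particular, this algebra is the same for all such multiplications, among which are $\cG$ and $\cG^d$.
\end{theorem}

\begin{proof}
Choose a minimal prime $\mathfrak p$ of the stalk with $j\delta\notin\mathfrak p$. It is stable under every derivation $L$. Indeed, for $a\in\mathfrak p$ there is $b\notin\mathfrak p$ with $ab=0$, and then $b^2La=0$. So the $L_X$ act on the fraction field $\bK$ of the quotient by $\mathfrak p$. A nonzero analytic germ has an invertible derivative of some order, so $C^\omega$ embeds into $\bK$.

Extend $j$ to a $\bK$-linear map $\bK\otimes_\R E\to\bK$. It is multiplicative on $\bK\otimes C^\omega$. We write $y$ for the coordinates in the second factor and set $x_1=j(y_1)\ne0$.

Suppose that the $jv_i$ are algebraically dependent over $C^\omega$ in $\bK$, and let $Q$ be a nonzero relation of least degree. The values $c_i=(\pd_iQ)(jv)$ are not all zero. Hence $w=\sum c_i\otimes v_i$ does not lie in $\bK\otimes C^\omega$.

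Let $p=\sum b_\mu\otimes p_\mu\in\bK\otimes C^\omega$ satisfy $j(p)=0$. The derivation $\sum b_\mu L_{p_\mu\pd_1}$ annihilates $C^\omega$ and maps $jv_i$ to $j(p\,\pd_1v_i)$. Applying it to $Q(jv)=0$ gives $j(p\,\pd_1w)=0$. Therefore $v=(y_1-x_1)\pd_1w$ belongs to the $\bK\otimes C^\omega$-module
\[
Z=\{v\in\bK\otimes E : j(pv)=0\text{ for all }p\in\bK\otimes C^\omega\}.
\]
Both $\pd_1$ and $y_1-x_1$ are injective on $\bK\otimes(E/C^\omega)$. For the latter, note that $y_1$ is locally nilpotent on $\Delta$ and that $\bK\otimes C^\omega\subseteq\bK[[y]]$. So $v\notin\bK\otimes C^\omega$. Moreover, $Z$ is stable under $\nabla=L_{\pd_1}\otimes1+1\otimes\pd_1$, by the Leibniz rule and the identity $j\circ\nabla=L_{\pd_1}\circ j$.

Write $v=f+gH+d$ with $f,g\in\bK\otimes C^\omega$ and $d\in\bK\otimes\Delta$, where $g=0$ if $n\ge2$. Suppose that $g\ne0$. Applying $\nabla$ to $v$ replaces $g$ by $\nabla g$, which lowers a positive order of vanishing at $y=0$ by one. So we may assume that $g(0)\ne0$. The element $g\nabla v-(\nabla g)v$ of $Z$ has no term in $H$, and its component in $\bK\otimes\Delta$ is
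\[
g(0)^2\delta+g\nabla d-(\nabla g)d .
\]
This is nonzero: either $d=0$, or $g\nabla d$ has higher order than the other terms.

In all cases, then, $Z$ contains an element $f+d$ with $d\ne0$. A high power $y_1^m$ annihilates $d$, so $x_1^mj(f)=0$. Hence $j(f)=0$, which gives $f\in Z$ and $d\in Z$. Multiplying $d$ by a suitable monomial we get $\delta\in Z$. This contradicts $j\delta\notin\mathfrak p$.
\end{proof}

\section{Conclusion}

For tempered representatives, the functional analytic tests remove exactly the ideal generated, with convergent series, by the relations $\iota f=\sigma f$ and their derivatives. The quotient is the Colombeau algebra without asymptotics, and the part generated by the distributions is the universal bounded multiplication. An identity between distributions which holds there is valid in every bounded multiplication, and one which fails there already fails for a convolution embedding. On polynomials in distributions the classical full algebras form a single proper quotient of it. For the delta function, and on the line for piecewise analytic functions, all multiplications with Lie derivatives and without nilpotents give the same algebra.

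\end{document}
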